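\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{defn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Packing Directed Hamilton Cycles Online: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $q$, and reveal the arcs of the complete digraph on $n$ vertices in random
order. Anastos and Briggs proved that the arcs can be $q$-colored online so that,
w.h.p., every color class is Hamiltonian by the moment all in- and out-degrees
reach $q$. We give a short proof. The coloring follows a single greedy rule from
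the first arc to the last. The Hamilton cycles come from a second moment
computation over a random relabeling of the heads of the arcs, and no rotations,
contractions or sprinkling are needed. The case $q=1$ reproves Frieze's hitting
time theorem.
\end{abstract}

\section{Introduction}

List the $n(n-1)$ arcs of the complete digraph on $[n]$ in a uniformly random
order, and let $D_m$ consist of the first $m$ of them. For a fixed integer
$q\ge1$, let $\tau_q$ be the least $m$ for which all in-degrees and out-degrees of
$D_m$ are at least $q$. An event holds \emph{with high probability} (w.h.p.) if its
probability tends to $1$ as $n\to\infty$.

Before time $\tau_q$ there cannot be $q$ arc-disjoint directed Hamilton cycles.
Frieze \cite{Frieze}, sharpening a result of McDiarmid \cite{McD}, showed that
w.h.p.\ $D_{\tau_1}$ is already Hamiltonian. This is the directed counterpart of a
theorem of Bollob\'as \cite{Bol} and of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.
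Montgomery \cite{Mont} later proved a resilient version.

In the \emph{online} problem, each edge must be assigned one of $q$ colors on
arrival, permanently and without knowledge of later edges. The aim is to make
every color class Hamiltonian as early as the degrees allow. Briggs, Frieze,
Krivelevich, Loh and Sudakov \cite{BFKLS} achieved this for the undirected process,
and Anastos and Briggs \cite{AB} for the directed one. The main theorem of \cite{AB}
is the following.

\begin{tm}\label{main}
For every fixed $q\ge 1$, the arcs of the random digraph process can be colored
online with colors from $[q]$ so that w.h.p.\ each of the $q$ color classes of
$D_{\tau_q}$ contains a directed Hamilton cycle.
\end{tm}

The proof in \cite{AB}, the only one we know of, colors the arcs in four stages and
analyzes the low-degree vertices through a coupling with a second coloring. It then
contracts a set of exceptional vertices into paths and follows the strategy of
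\cite{Frieze}: find a 1-factor with few cycles, patch most of them together, and
absorb the rest by double rotations.

We prove Theorem \ref{main} with a one-stage algorithm, called $CLAIM$, which is
randomized like the one in \cite{AB}. We regard the digraph as a bipartite graph
between tails and heads, and show that each color class has a perfect matching.
Since $CLAIM$ ignores the names of the vertices, the heads may then be relabeled at
random, and a general lemma finishes the proof. To state it, let $G$ be a bipartite
graph with sides $X,Y$ and let $\sigma:Y\to X$ be a bijection. Write $G^\sigma$ for
the digraph on $X$ that has an arc (possibly a loop) from $x$ to $\sigma(y)$ for
every edge $xy$ of $G$.

\begin{lem}\label{relabel}
Fix $0<\delta<1/10$. Let $G$ be a bipartite graph with sides $X,Y$ of size $n$ such
that:
\begin{enumerate}[i)]
\item $G$ has a perfect matching,
\item any $A\subseteq X$ and $B\subseteq Y$ of size $\lceil\delta n\rceil$ are joined
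by at least $2n/\delta$ edges.
\end{enumerate}
If $\sigma:Y\to X$ is a uniformly random bijection, then $G^\sigma$ is Hamiltonian
with probability at least $1-9\delta-o(1)$, where the $o(1)$ term depends only on
$n$ and $\delta$.
\end{lem}

The lemma asks nothing of a low-degree vertex beyond being matched. This is why
such vertices never have to be hidden, and why no random arcs have to be held in
reserve.

Several ingredients come from earlier work. Giving priority to vertices that lack a
color, and using the fact that the first edge at a vertex is never wasted, are ideas
from \cite{BFKLS,AB}. Loops were added to the process for convenience by Lee,
Sudakov and Vilenchik \cite{LSV}. That a perfect matching gives a random permutation
is used in \cite{Frieze}, and explicit random relabeling of one side appears in
\cite{FSS,FM}; there it controls the cycles of 1-factors that are merged afterwards.
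Cooper and Frieze (see for example \cite{CF}) apply the second moment method to the
ways of reassembling the pieces of a 1-factor. Our second moment rests on a formula
of Boccara \cite{Boc} for products of two $n$-cycles, whose character-theoretic
treatment and asymptotics go back to Stanley \cite{Stan}. We also use the
depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}, and
we spread out perfect matchings by passing to random subgraphs, in the spirit of
\cite{PSSS}. We have not found Lemma \ref{relabel}, or this use of Boccara's
formula, in the literature.

The only results used without proof are Hall's theorem, standard probabilistic
inequalities, and two textbook facts about characters stated in Section
\ref{s:phase3}. The companion results of \cite{AB} on orienting the undirected
process are not considered here.

\section{The Coloring Algorithm $CLAIM$}

\subsection{Some notation}\label{s:notation}

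Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$, and identify the arc $ij$ with
the edge $x_iy_j$. The $n$ edges $x_iy_i$ correspond to no arc, and we call them
\emph{dummies}. Before the process starts, the algorithm places the dummies at
uniformly random distinct positions in a list of length $n^2$. The arcs fill the
other positions in their order of arrival. When an arc arrives, the algorithm first
colors any uncolored dummies that precede it. Thus it suffices to color online the
edges of $K_{n,n}$, presented in uniformly random order.

For the analysis we generate this order by independent \emph{arrival times} $t(e)$,
uniform in $[0,n]$. Let $G_t$ be the graph of edges with $t(e)\le t$, so that each
edge lies in $G_t$ independently with probability $t/n$. Let $\tau$ be the first time
at which $G_t$ has minimum degree $q$. Dummies only increase degrees, so
\begin{equation}\label{contain}
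\text{every edge of $G_\tau$ is either a dummy or an arc of $D_{\tau_q}$.}
\end{equation}

\begin{notn}
We write $G(c)$ for the spanning subgraph of $G_\tau$ formed by the edges of color
$c$. Implicit constants may depend on $q$, and $n$ is assumed to be large. We set
\[
Q=6q,\qquad T=\log n+(q-\tfrac32)\log\log n,\qquad T'=2\log n .
\]
\end{notn}

\begin{defn}
A vertex is \emph{hungry} as long as it has fewer than $6$ edges of some color.
\end{defn}

\subsection{Algorithm $CLAIM$}

For every edge $e$ the algorithm draws a \emph{favored endpoint} $h(e)\in e$ and a
\emph{default color} $r(e)\in[q]$, all uniformly and independently.

\begin{framed}
\noindent\textbf{Algorithm $CLAIM$.} When an edge $e$ arrives:
\begin{enumerate}
\item If exactly one endpoint of $e$ is hungry, that endpoint \emph{claims} $e$. If
both are hungry, $h(e)$ claims $e$.
\item A vertex that claims $e$ gives it a color in which its own current degree is
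smallest (the least such color, if there is a tie).
\item If nobody claims $e$, it gets the color $r(e)$.
\end{enumerate}
\end{framed}

\begin{rem}\label{r:claims}
Let $d(v,c)$ be the current degree of $v$ in color $c$. The sum
$\sum_c\min\{d(v,c),6\}$ never decreases, it increases whenever $v$ claims an edge,
and $v$ is hungry exactly when it is below $Q$. So a vertex claims at most $Q$ edges,
and after $Q$ claims it is never hungry again. Also, while $v$ has no edge of some
color, each edge that it claims gets a color that is new at $v$.
\end{rem}

\begin{rem}\label{r:sym}
The three steps above and the definition of $\tau$ make no reference to the names of
the vertices, and they treat dummies like all other edges. Hence the distribution of
$G(c)$ is invariant under permutations of $Y$.
\end{rem}

\section{Structural results}

We use the Chernoff bounds \cite{JLR}: a binomial random variable $Z$ with mean $\mu$
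satisfies
\begin{equation}\label{chernoff}
\P(Z\le\mu/2)\le e^{-\mu/8},\qquad \P(Z\ge2\mu)\le e^{-\mu/3}.
\end{equation}

\begin{lem}\label{l:tau}
W.h.p.\ $T<\tau\le T'$.
\end{lem}
\begin{proof}
The degrees in $G_T$ of the vertices of $X$ are independent, and each equals $q-1$
with probability $\Theta(T^{q-1}e^{-T})=\Theta(\sqrt{\log n}/n)$. So w.h.p.\ one of
them does. In $G_{T'}$, a given vertex has degree below $q$ with probability
$n^{-2+o(1)}$.
\end{proof}

Whether a vertex is hungry depends on the whole history of the process. The next
definition gives a bound on the duration of its hunger that depends only on its own
edges.

\begin{defn}
Let $S$ consist of one or two vertices of one side, and let $w$ be on the other side.
Consider the edges $e=uw$ with $u\notin S$ and $h(e)=w$. Let $\xi_S(w)$ be the time at
which the $Q$th of them arrives, or $n$ if there are fewer than $Q$. We call $w$ a
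\emph{supplier of $S$ by time $t$} if some edge between $w$ and $S$ arrives during
$(\xi_S(w),t]$.
\end{defn}

This event is determined by the variables $t(e),h(e)$ of the edges at $w$. As the
graph is bipartite, these events are independent for different $w$. Note also that
$\xi_S(w)$ is independent of the arrival times of the edges between $w$ and $S$.

\begin{lem}\label{l:supply}
Let $S$ and $w$ be as above and put $s=|S|$.
\begin{enumerate}[(a)]
\item If $v\in S$ is hungry when $vw$ arrives, and $t(vw)>\xi_S(w)$, then $v$ claims
$vw$. In particular, if all vertices of $S$ are hungry at time $t$, then $S$ has at
most $sQ$ suppliers by time $t$.
\item $\E[\xi_S(w)]=O(1)$ and $\E[\xi_S(w)^2]=O(1)$.
\item Fix $j\ge0$. Let $1\le t\le T'$, and let $W$ be a set of at least $n-2$ vertices
on the side opposite to $S$. The probability that $W$ contains at most $j$ suppliers
of $S$ by time $t$ is $O(t^je^{-st})$.
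\end{enumerate}
\end{lem}
\begin{proof}
(a) If $w$ were hungry after time $\xi_S(w)$, it would have claimed all $Q$ edges
that define $\xi_S(w)$, contradicting Remark \ref{r:claims}. So $v$ is the only hungry
endpoint of $vw$. The second statement follows because each vertex of $S$ claims at
most $Q$ edges.

(b) For $0\le t<n$, let $Z\sim\Bin(n-s,t/2n)$. Then
\[
\P(\xi_S(w)>t)=\P(Z<Q)\le2^Q\,\E[2^{-Z}]=2^Q\Big(1-\frac t{4n}\Big)^{n-s}\le2^Qe^{-t/8}.
\]

(c) Given $\xi_S(w)$, each of the $s$ edges between $w$ and $S$ arrives during
$(\xi_S(w),t]$ independently with probability $\max\{t-\xi_S(w),0\}/n$. So the
probability $p$ that $w$ is a supplier satisfies
\[
\frac{st}n\ \ge\ p\ \ge\ \frac{s(t-\E[\xi_S(w)])}n-\frac{t^2}{n^2}\ =\ \frac{st-O(1)}n .
\]
The number of suppliers in $W$ is $\Bin(|W|,p)$. It equals a given $i\le j$ with
probability at most $(np)^ie^{-(n-2-j)p}=O(t^je^{-st})$.
\end{proof}

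\begin{lem}\label{l:hungry}
W.h.p.\ the following hold.
\begin{enumerate}[(a)]
\item No path of length $2$ or $4$ in $G_{T'}$ has both of its ends hungry at time $T$.
\item At most $n^{2/3}$ edges are claimed after time $T/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix a path of length $\ell\in\{2,4\}$ in $K_{n,n}$. Its ends form a set $S$ within
one side. Let $W$ consist of the vertices of the other side that are not on the path.
If both ends are hungry at time $T$, then $W$ contains at most $2Q$ suppliers of $S$
by time $T$. This last event depends only on edges at $W$, so it is independent of the
presence of the path. By Lemma \ref{l:supply}(c), the expected number of offending
paths is at most
\[
\sum_{\ell\in\{2,4\}}2n^{\ell+1}(T'/n)^\ell\cdot O(T^{2Q}e^{-2T})=n^{-1+o(1)}.
\]
(b) By Lemma \ref{l:supply}(a) and (c), a given vertex is hungry at time $T/2$ with
probability $O(T^Qe^{-T/2})=n^{-1/2+o(1)}$. Only such vertices claim edges later, and
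they claim at most $Q$ each. Now apply Markov's inequality.
\end{proof}

\begin{lem}\label{l:sparse}
W.h.p., for all $1\le a\le n/\log^4n$, any $A\subseteq X$ and $B\subseteq Y$ of size $a$
are joined by fewer than $3a$ edges of $G_{T'}$.
\end{lem}
\begin{proof}
The expected number of offending pairs of size $a$ is at most
\[
\binom na^2\binom{a^2}{3a}\Big(\frac{T'}n\Big)^{3a}
\le\bigg[\Big(\frac{en}a\Big)^2\Big(\frac{eaT'}{3n}\Big)^3\bigg]^a
=\bigg[O\Big(\frac{a\log^3n}n\Big)\bigg]^a=\bigg[O\Big(\frac1{\log n}\Big)\bigg]^a ,
\]
and the sum over $a$ is $o(1)$.
\end{proof}

\begin{defn}
Fix $0<\delta<1/10$. A pair $(A,B)$ of sets on opposite sides is \emph{wide} if either
\[
|A|=|B|=\lceil\delta n\rceil,\qquad\text{or}\qquad
\frac n{\log^4n}\le|A|\le\frac{n+1}2\ \text{ and }\ |B|=n+1-|A|.
\]
\end{defn}

\begin{lem}\label{l:wide}
W.h.p., for every color $c$, every wide pair $(A,B)$ is joined by at least
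$\frac{\delta}{7q}|A|\log n$ edges of $G(c)$.
\end{lem}
\begin{proof}
Let $R_c$ be the set of edges $e$ with $T/2<t(e)\le T$ and $r(e)=c$. Each edge lies in
$R_c$ independently with probability $\frac T{2qn}\ge\frac{\log n}{3qn}$. Consider a
wide pair with $|A|=a$. Since $|B|\ge\delta n$, \eqref{chernoff} shows that it is
joined by fewer than $\frac\delta{6q}a\log n$ edges of $R_c$ with probability at most
$n^{-\delta a/(24q)}$. Since $a\ge n/\log^4n$ and $\binom n{|B|}\le\binom na$, the number
of wide pairs with $|A|=a$ is at most
\[
4\binom na^2\le4(e\log^4n)^{2a}=n^{o(a)}.
\]
So w.h.p.\ every wide pair is joined by at least $\frac\delta{6q}a\log n$ edges of each
$R_c$. By Lemmas \ref{l:tau} and \ref{l:hungry}(b), w.h.p.\ all but $n^{2/3}=o(a)$ edges
of $R_c$ belong to $G(c)$.
\end{proof}

\section{Minimum degree 1 in every color}

\begin{tm}\label{t:mindeg}
W.h.p.\ none of the graphs $G(c)$ has an isolated vertex.
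\end{tm}
\begin{proof}
This is trivial for $q=1$, so let $q\ge2$. Suppose that $\tau>T$ and that at time $\tau$
some vertex $v$ has no edge of some color. Then $v$ is hungry throughout $[0,\tau]$.
Take $S=\{v\}$, and let $vw$ be the first edge at $v$.

At time $\tau$ the vertex $v$ has at least $q$ edges in at most $q-1$ colors. So some
later edge $vw'$ received a color that was already present at $v$. By Remark
\ref{r:claims}, $v$ did not claim this edge, and Lemma \ref{l:supply}(a) gives
\begin{equation}\label{early}
t(vw)<t(vw')\le\xi_S(w').
\end{equation}
On the other hand, each supplier of $S$ by time $T$, other than $w$, gives $v$ a new
color in addition to the color of $vw$. Hence
\begin{equation}\label{few}
\text{$S$ has at most $q-2$ suppliers by time $T$ outside $\{w,w'\}$.}
\end{equation}

Now fix $v$ and distinct $w,w'$. The event \eqref{early} depends only on edges at $w$
and $w'$, and by Lemma \ref{l:supply}(b) its probability is at most
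$\E[(\xi_S(w')/n)^2]=O(n^{-2})$. The event \eqref{few} is independent of it, and by Lemma
\ref{l:supply}(c) has probability $O(T^{q-2}e^{-T})=O\big(1/(n\sqrt{\log n})\big)$. There
are at most $2n^3$ triples $(v,w,w')$, so the probability that some triple satisfies
both is $O(1/\sqrt{\log n})$. Together with Lemma \ref{l:tau}, this proves the theorem.
\end{proof}

\section{Finding Hamilton cycles -- Overview}

The rest of the proof has three phases. In \emph{Phase 1} we verify Hall's condition in
each $G(c)$, which reduces Theorem \ref{main} to Lemma \ref{relabel}. The other two
phases prove that lemma, and make no mention of the coloring.

View a perfect matching as a bijection $M:X\to Y$. It yields a Hamilton cycle of
$G^\sigma$ when the permutation $\sigma M$ is an $n$-cycle, which happens with
probability $1/n$. So we would like to try many more than $n$ matchings. In
\emph{Phase 2} we turn one perfect matching into $2n^2$ of them, half of each parity, any
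two of which have few common edges. In \emph{Phase 3} we show that, on average over pairs,
these trials are almost uncorrelated.

\section{PHASE 1: a perfect matching in every color}

\begin{lem}\label{l:matching}
W.h.p.\ every $G(c)$ has a perfect matching.
\end{lem}
\begin{proof}
Assume the conclusions of Lemmas \ref{l:tau}, \ref{l:hungry}, \ref{l:sparse} and
\ref{l:wide} (for any fixed $\delta$) and of Theorem \ref{t:mindeg}. Neighborhoods are
taken in $G(c)$. If $G(c)$ has no perfect matching, then by Hall's theorem some set $A$
within one side has $|N(A)|<|A|$. Choose such a set, over both sides, with $a=|A|$ as
small as possible. For every $v\in A$ we have
\[
a-1\le|N(A\setminus\{v\})|\le|N(A)|\le a-1 .
\]
Hence $|N(A)|=a-1$, and every vertex of $N(A)$ has at least two neighbors in $A$.

Let $B$ be the complement of $N(A)$ in its side. Then $|B|=n+1-a$ and $|N(B)|\le n-a$, so
the minimality of $A$ gives $a\le|B|$, that is, $a\le(n+1)/2$. No edge of $G(c)$ joins $A$
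to $B$, so $(A,B)$ is not wide. Therefore $a<n/\log^4n$.

Let $u\in A$ be hungry at time $T$. By Theorem \ref{t:mindeg} it has a neighbor, and this
neighbor has another neighbor $\phi(u)\in A\setminus\{u\}$. By Lemma \ref{l:hungry}(a),
$\phi(u)$ is not hungry at time $T$. The map $\phi$ is also injective: if
$\phi(u)=\phi(u')$ with $u\ne u'$, then a path of length $2$ or $4$ joins $u$ to $u'$.
So at least $a/2$ vertices of $A$ are not hungry at time $T$, and each of them has degree
at least $6$ in $G(c)$. This gives at least $3a$ edges between $A$ and $N(A)$. Adding any
vertex of $B$ to $N(A)$, we contradict Lemma \ref{l:sparse}.
\end{proof}

\section{Reduction to Lemma \ref{relabel}}

Fix a color $c$ and $0<\delta<1/10$. By Lemmas \ref{l:matching} and \ref{l:wide}, w.h.p.\
$G(c)$ satisfies conditions i) and ii) of Lemma \ref{relabel}. So if $\sigma:Y\to X$ is a
uniformly random bijection independent of the process, then $G(c)^\sigma$ is Hamiltonian
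with probability at least $1-9\delta-o(1)$.

Let $\iota:Y\to X$ be given by $\iota(y_i)=x_i$. By Remark \ref{r:sym}, $G(c)^\iota$ has
the same distribution as $G(c)^\sigma$. The dummies become loops in $G(c)^\iota$, and a
Hamilton cycle uses no loops. Thus, by \eqref{contain}, a Hamilton cycle of $G(c)^\iota$
is a Hamilton cycle of $D_{\tau_q}$ in color $c$.

It follows that $CLAIM$ fails for some color with probability at most $9q\delta+o(1)$. The
algorithm does not depend on $\delta$, which can be taken arbitrarily small. Hence Lemma
\ref{relabel} implies Theorem \ref{main}.

\section{Proof of Lemma \ref{relabel} -- PHASE 2}

From now on $G$ and $\delta$ are as in Lemma \ref{relabel}, and $n$ is large in terms of
$\delta$. Put $k=\lceil\delta n\rceil$ and $N=2n^2$, and fix a perfect matching
$M_0:X\to Y$ of $G$.

\begin{lem}\label{l:family}
$G$ has perfect matchings $M_1,\dots,M_N$ such that $\sgn(M_0^{-1}M_i)=(-1)^i$ for every
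$i$, and any two of them share at most $9\delta n$ edges.
\end{lem}
\begin{proof}
Suppose that $M_1,\dots,M_{i-1}$ have been found, where $i\le N$. Form $H\subseteq G$ by
keeping each edge independently with probability $\delta$. By condition ii), the
probability that some $k$-sets $A\subseteq X$, $B\subseteq Y$ have no edge of $H$ between
them is at most $4^n(1-\delta)^{2n/\delta}\le(4/e^2)^n$. By \eqref{chernoff}, the
probability that $H$ contains at least $2\delta n$ edges of some $M_j$, $1\le j<i$, is at
most $Ne^{-\delta n/3}$. Fix an $H$ for which neither happens.

Define a digraph $\Gamma$ on $X$ with an arc from $x$ to $x'\ne x$ whenever $H$ joins $x$
to $M_0(x')$. By the choice of $H$,
\begin{equation}\label{joined}
\text{for any disjoint $k$-sets $A,A'\subseteq X$, there is an arc of $\Gamma$ from $A$ to $A'$.}
\end{equation}

We find a long path in $\Gamma$ by depth-first search, as in \cite{BKS}. Maintain a
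partition of $X$ into a directed path $P$, a set $U$ of unvisited vertices and a set $F$ of
finished ones, starting with $U=X$. If $P$ is empty, move any vertex of $U$ to $P$.
Otherwise, extend $P$ by an out-neighbor in $U$ of its last vertex; if there is none, move
that last vertex to $F$. There is never an arc from $F$ to $U$, and each step decreases
$|U|-|F|$ by one. When $|U|=|F|$, both are less than $k$ by \eqref{joined}. At that moment
$P=z_1z_2\dots z_\ell$ with $\ell>n-2k\ge4k$.

By \eqref{joined} again, there is an arc from some vertex of
$\{z_b:b>\ell-2k,\ b\equiv i \bmod 2\}$ to some vertex of $\{z_a:a\le2k,\ a\text{ even}\}$.
It closes a directed cycle $z_az_{a+1}\dots z_b$ on more than $n-6k$ vertices. Let $\gamma$
be the permutation of $X$ that sends each vertex of this cycle to its successor and fixes
the rest, so that $\sgn(\gamma)=(-1)^{b-a}=(-1)^i$.

Set $M_i=M_0\gamma$. It matches the vertices of the cycle by edges of $H$ and the other
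vertices by edges of $M_0$, so it is a perfect matching of $G$. Fewer than $6k$ of its edges
lie outside $H$. Hence it shares at most $6k+2\delta n\le9\delta n$ edges with each $M_j$,
$1\le j<i$.
\end{proof}

\section{Proof of Lemma \ref{relabel} -- PHASE 3}\label{s:phase3}

It remains to compute the correlation between two matchings. The identity below is
Boccara's \cite{Boc}. We include a proof by characters, as in \cite{Stan}, using two standard
facts. Let $V$ be the subspace of $\mathbb C^n$ on which the coordinates sum to zero, with
$S_n$ permuting the coordinates. For $0\le a\le n-1$, let $\chi_a$ be the character of the
exterior power $\Lambda^aV$, which has dimension $\binom{n-1}a$.
\begin{itemize}
\item The representations $\Lambda^aV$ are irreducible and pairwise non-isomorphic; they
correspond to the hook partitions $(n-a,1^a)$ \cite[Proposition 3.12 and Exercise 4.6]{FH}.
\item If $\chi,\psi$ are irreducible characters of a finite group, $\rho$ is a fixed element
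and $\pi$ is a uniformly random one, then $\E[\chi(\pi^{-1})\psi(\pi\rho)]$ equals
$\chi(\rho)/\chi(1)$ if $\chi=\psi$, and $0$ otherwise \cite[Theorem 2.13]{Isaacs}.
\end{itemize}

\begin{lem}\label{l:boccara}
Let $\rho\in S_n$ have cycle lengths $\ell_1,\dots,\ell_r$, and let $\pi\in S_n$ be uniformly
random. Then
\[
f(\rho):=\P(\pi\text{ and }\pi\rho\text{ are both $n$-cycles})
=\frac1n\int_0^1\prod_{i=1}^r\big((1-x)^{\ell_i}-(-x)^{\ell_i}\big)\,dx .
\]
In particular, if $\rho$ moves $m$ points then $f(\rho)\le\frac{2+o(1)}{nm}$, where the $o(1)$
term depends only on $m$ and tends to $0$ as $m\to\infty$.
\end{lem}
\begin{proof}
For any $g\in S_n$ and scalars $u,v$, expanding in the eigenvalues of $g$ gives
\begin{equation}\label{expand}
\det\nolimits_V(uI+vg)=\sum_{a=0}^{n-1}u^{n-1-a}v^a\chi_a(g).
\end{equation}
If $g$ has more than one cycle, it fixes a nonzero vector of $V$, so $\det_V(I-g)=0$. If $g$ is
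an $n$-cycle, then $\det_V(I-g)=\prod_{j=1}^{n-1}(1-e^{2\pi ij/n})=n$. Thus
$\frac1n\sum_a(-1)^a\chi_a$ is the indicator function of the $n$-cycles. Since $\pi$ is
conjugate to $\pi^{-1}$, the two facts above give
\[
f(\rho)=\frac1{n^2}\sum_{a=0}^{n-1}\frac{\chi_a(\rho)}{\binom{n-1}a}
=\frac1n\int_0^1\det\nolimits_V\big((1-x)I+x\rho\big)\,dx .
\]
For the second equality we used \eqref{expand} and
$\int_0^1(1-x)^{n-1-a}x^a\,dx=1/\big(n\binom{n-1}a\big)$. The operator $(1-x)I+x\rho$ fixes the
all-ones vector, so its determinant on $V$ equals its determinant on $\mathbb C^n$. There, a
cycle of length $\ell$ contributes the factor $(1-x)^\ell-(-x)^\ell$. This proves the identity.

A fixed point contributes the factor $1$. A cycle of length $\ell\ge2$ contributes, in absolute
value, at most
\[
(1-x)^\ell+x^\ell\le\big((1-x)^2+x^2\big)^{\ell/2}\le e^{-\ell x(1-x)}.
\]
Therefore
\[
nf(\rho)\le\int_0^1e^{-mx(1-x)}\,dx=\frac2m\int_0^{m/2}e^{-u(1-u/m)}\,du=\frac{2+o(1)}m ,
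\]
by dominated convergence, as the last integrand is at most $e^{-u/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{relabel}]
Take $M_1,\dots,M_N$ from Lemma \ref{l:family}, and let $Z$ be the number of $i\in[N]$ for which
$\sigma M_i$ is an $n$-cycle. If $Z>0$ then $G^\sigma$ is Hamiltonian. Each $\sigma M_i$ is a
uniformly random permutation of $X$, so $\E[Z]=N/n=2n$.

For $i\ne j$, the probability that $\sigma M_i$ and $\sigma M_j$ are both $n$-cycles is
$f(M_i^{-1}M_j)$. If $i$ and $j$ have opposite parity, this is $0$, because all $n$-cycles have
the same sign. For the remaining ordered pairs, of which there are at most $N^2/2=2n^4$, we use
that $M_i^{-1}M_j$ moves at least $(1-9\delta)n$ points. By Lemma \ref{l:boccara},
\[
\E[Z^2]\le2n+2n^4\cdot\frac{2+o(1)}{(1-9\delta)n^2}=\frac{1+o(1)}{1-9\delta}\,\E[Z]^2 .
\]
The Cauchy--Schwarz inequality now gives $\P(Z>0)\ge\E[Z]^2/\E[Z^2]\ge1-9\delta-o(1)$. This
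proves Lemma \ref{relabel}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
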